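\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Pro}{Proposition}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\osc}{{\rm osc}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\qed}{\hfill$\square$\par\medskip}

\title{{\bf SRB measures for long-range coupled maps:\\ the critical decay exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a $d$-dimensional lattice of weakly coupled expanding circle maps of class $C^{1+\delta}$, with pair couplings that decay like the power $-\alpha$ of the distance. For local maps close to a linear one, we show that $\alpha_c=d(1+\delta)/2\delta$ is the critical exponent. If $\alpha>\alpha_c$, all H\"older product measures converge exponentially fast to the same Sinai-Ruelle-Bowen (SRB) measure, which is exponentially mixing in time. If $\alpha<\alpha_c$, there are arbitrarily weak couplings for which this fails and two SRB measures are reached. For an arbitrary expanding local map, we obtain the positive result for $\alpha>2d/\delta$. The main step is an exact representation of the dynamics by an interacting particle system, which we control through the loss of mutual information.
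\end{abstract}

\section{Introduction.}

The SRB measure of a chaotic dynamical system is the invariant measure that one observes when the initial condition has a smooth distribution. Coupled map lattices are the simplest setting in which to ask whether this notion survives in infinite dimensions. Each site of $\Z^d$ carries an expanding circle map with lift $f$, and the sites interact through
\begin{equation}
T_j(x)=f(x_j)+\sum_l g_{jl}\big(f(x_j),f(x_l)\big).\label{model}
\end{equation}

Since the work of Bunimovich and Sinai \cite{BS}, weak coupling has been understood as high temperature for a spin system in $d+1$ dimensions. Bricmont and Kupiainen \cite{BK1,BK} used this picture to construct an SRB measure with exponential space-time mixing, when $f$ and $g_{jl}$ are $C^{1+\delta}$ and $g_{jl}$ decays exponentially in $|j-l|$. Keller and Liverani \cite{KL} later treated piecewise $C^2$ interval maps, again with exponentially decaying couplings. Infinite-range couplings also appear in \cite{GH}, for potentials that are H\"older in an exponentially weighted metric, and more general decay functions appear in \cite{JL}, on the smooth dependence of SRB measures for hyperbolic maps. For real-analytic maps, Rugh \cite{Ru} showed that summability of the couplings is enough. In the other direction, phase transitions have been constructed at couplings that are not perturbative for the given local map \cite{GM,BaK}, and in a mean-field model \cite{BKZ}.

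Our goal is to find how slowly the couplings may decay in the class $C^{1+\delta}$, $0<\delta<1$. Suppose that $\|g_{jl}\|_{1+\delta}\le\ep(1+|j-l|)^{-\alpha}$ and put
$$\alpha_c=\frac{d(1+\delta)}{2\delta}.$$
For $\alpha>\alpha_c$, small $\ep$, and $f$ near a linear map, we construct an SRB measure that attracts all H\"older product measures, describes almost every orbit, and mixes exponentially in time (Theorem 2). For $\alpha<\alpha_c$ we give examples with arbitrarily small $\ep$ and two phases (Theorem 3). Since $\alpha_c>d$, summability is not enough at this regularity. Theorem 2 also covers every expanding $f$ when $\alpha>2d/\delta$, and in this form it contains the main theorem of \cite{BK}.

The exponent $2d/\delta$ comes from a high-temperature argument, in which one adds up the influences of the individual sites. To reach $\alpha_c$ we use a different principle, due to Evans and Schulman \cite{ES}: a noisy variable whose law is biased by an amount $\theta$ transmits only a fraction $O(\theta^2)$ of the information in its inputs. In Section 2 we turn this into a mixing criterion for particle systems whose rates can be estimated by sampling a few sites. In Section 3 we show that, after a change of variables, the coupled maps evolve densities exactly as such a particle system does. Section 4 treats arbitrary $f$, Section 5 passes to the infinite lattice, and Section 6 contains the examples.

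\section{Estimators and loss of information.}

Let $\Lambda$ be a finite set. Constants $C,c$ never depend on $\Lambda$.

We begin with an example. Let $\vp(x)=h(\sum_l a_lx_l)$, where $|x_l|\le1$, $\sum|a_l|^p\le1$, $p<1$, and $h$ is $\delta$-H\"older. Read the site $l$ with probability $\min(1,Q|a_l|^p)$ and divide its contribution by this probability. On average we read at most $Q$ sites, and we learn the sum with error $Q^{-\beta}$, where $\beta=1/p-1/2$. So we learn $\vp$ with error $O(Q^{-\delta\beta})$. This is better than the Monte Carlo rate $Q^{-1/2}$ precisely when
\begin{equation}
\delta\beta>\tfrac12,\qquad\mbox{that is,}\qquad p<p_c:=\frac{2\delta}{1+\delta}=\frac d{\alpha_c}.\label{pc}
\end{equation}

We now generalize the example. Let $\vp(x,v)$ be a bounded measurable function of $x\in{\cal X}^\Lambda$, where ${\cal X}$ is a circle, and of a parameter $v$. An {\em estimator} is a random pair $(S,\hat\vp)$, where $S\subset\Lambda$ and $\hat\vp$ is a function of $(x_S,v)$. The law of the pair does not depend on $(x,v)$. Its {\em cost} is $\E|S|$, its {\em error} is $\sup_{x,v}(\E(\hat\vp-\vp)^2)^{1/2}$, and it is {\em unbiased} if $\E\hat\vp=\vp$. We use two measures of size.
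\begin{itemize}
\item For $\beta>1/2$, $[\vp]_\beta$ is the infimum of the $M\ge\sup|\vp|$ such that, for every $Q>0$, there is an unbiased estimator with cost $\le Q$ and error $\le MQ^{-\beta}$.
\item $\|\vp\|$ is the infimum of the $M$ such that there is an unbiased estimator with cost $\le1$ and $\E\hat\vp^2\le M^2$ for all $(x,v)$.
\end{itemize}
To {\em thin} an estimator by $\pi\le1$ means to return $\hat\vp/\pi$ with probability $\pi$, and otherwise to read nothing and return $0$. This preserves the mean, multiplies the cost by $\pi$, and multiplies the second moment by $1/\pi$. Thinning the exact estimator $S=\Lambda$ shows that both quantities are finite. Also $\sup|\vp|\le\|\vp\|\le\sqrt2\,[\vp]_\beta$.

In the next Proposition, (a) is a form of Maurey's sampling argument \cite{Pi}, and (b) is the debiasing method of \cite{RG}.

\begin{Pro}
Let $\beta>1/2$ and $1/p=\beta+1/2$.
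\begin{enumerate}
\item[(a)] For finite sums, $[\sum\vp_i]_\beta^p\le\sum[\vp_i]_\beta^p$.
\item[(b)] Suppose that $|\vp|\le M$ and that, for each $Q\ge1$, $\vp$ has a possibly biased estimator with cost $\le Q$ and error $\le MQ^{-\beta}$. Then $[\vp]_\beta\le CM$.
\item[(c)] Let $h(x_Z,v,a)$, with $|Z|\le n$ and $a\in\R^n$, be bounded by $1$ and $\gamma$-H\"older in $a$ with constant $1$, where $\gamma\le1$ and $\gamma\beta>1/2$. Then
$$[h(x_Z,v,\vp_1,\dots,\vp_n)]_{\gamma\beta}\le C_n(1+\max_i[\vp_i]_\beta)^\gamma.$$
\item[(d)] $\|\cdot\|$ is a countably subadditive norm, and $\|\vp\psi\|\le\sqrt2\|\vp\|\|\psi\|$. Integrating $v$ against a signed measure of total variation $1$ does not increase the norm.
\end{enumerate}
\end{Pro}

\head{Proof.} (a) Take $M_i>[\vp_i]_\beta$ and put $M^p=\sum M_i^p$. Add independent estimators with costs $Q(M_i/M)^p$. Since $2-2\beta p=p$, their variances add up to at most $M^2Q^{-2\beta}$.

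(b) Let $\hat\vp_n$ be the given estimator with cost $2^n$. Fix $N\ge0$. For $n>N$ let $\chi_n$ be Bernoulli variables of mean $\pi_n=2^{-(\beta+1/2)(n-N)}$, independent of each other and of the $\hat\vp_n$. The estimator
$$\hat\vp_N+\sum_{n>N}\frac{\chi_n}{\pi_n}(\hat\vp_n-\hat\vp_{n-1})
=\vp+\sum_{n>N}\Big(\frac{\chi_n}{\pi_n}-1\Big)(\hat\vp_n-\hat\vp_{n-1})$$
has cost $\le C_02^N$. The terms of the last sum are centered and orthogonal, so it is unbiased with variance $\le CM^2\sum_{n>N}2^{-2\beta n}/\pi_n\le CM^22^{-2\beta N}$. This covers $Q\ge C_0$. For $Q<C_0$, thin the estimator with $N=0$. Its variance is then $\le CM^2/Q\le CM^2Q^{-2\beta}$.

(c) If $Q\ge2n$, read $x_Z$ and insert in $h$ estimators of the $\vp_i$ with cost $Q/2n$ each. By Jensen's inequality, the error is $\le C_n(\max[\vp_i]_\beta Q^{-\beta})^\gamma$. If $1\le Q<2n$, return $0$. Now apply (b).

(d) Take $M_i>\|\vp_i\|$ and $M=\sum M_i$. To estimate $\sum\vp_i$, choose $i$ with probability $M_i/M$ and return $M\hat\vp_i/M_i$. For a product, multiply independent estimators and thin by $1/2$. For an integral over $v$, integrate the estimator, which is allowed because $S$ does not depend on $v$.\qed

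Fix an integer $k\ge2$ and $\kappa\in(0,1]$. If $\vp$ is a $k^s\Z^\Lambda$-periodic function of $q\in\R^\Lambda$, write $\|\vp\|_{(s)}$ for its norm with ${\cal X}=\R/k^s\Z$. We call $s$ the {\em depth}. Neither measure of size increases when the depth increases. Put
$$\|\vp\|_*=\inf\Big\{\sum_{s\ge0}e^{\kappa s}\|\vp_s\|_{(s)}:\ \vp=\sum_s\vp_s\Big\}.$$
This norm also has the properties in (d).

The {\em particle systems} we need have state $q\in\R^\Lambda$. At the start of each unit time interval, $q$ is replaced by $kq$. During the interval, each $q_j$ jumps to $q_j\pm\xi$ at rate $c_j^\pm(q)$, where $\xi$ is an independent exponential variable of mean $1$. The rates may depend on time, continuously in the sup norm on each closed unit interval. We write $q(n)$ for the state at the end of the $n$-th interval.

\begin{Th}
There are $\ep_1,m_1>0$ and $C$, depending only on $\kappa$, with the following property. Let $q,q'$ be two particle systems, with arbitrary initial laws, whose rates satisfy $\|c_j^\pm-1\|_*<\ep_1$ at all times. Suppose that, during the $n$-th interval, their rates differ by at most $Ke^{-\kappa n}$ in the sup norm. Then
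$$|\E\vp(q(n))-\E\vp(q'(n))|\le C(1+K)\|\vp\|_*e^{-m_1n}.$$
\end{Th}

\head{Remark 1.} The proof follows the information percolation scheme of \cite{ES,PW}. A related hierarchy for diffusions is studied in \cite{LYZ}. What we add is the use of estimators, through Proposition 2 below.

\medskip
A {\em profile} is a family $r=(r_j)_{j\in\Lambda}$ with $r_j\in\{-\infty,0,1,\dots\}$. Let $q^r$ be the collection of the $q_j\bmod k^{r_j}$ with $r_j\ge0$, and put $|r|=\sum_{r_j\ge0}e^{2\kappa r_j}$. Given a random pair $(b,q)$ with $b\in\{0,1\}$, let $I(r)$ be the mutual information between $b$ and $q^r$.

\begin{Pro}
If $\|\vp\|_*<M$, there is a random profile $r'$ with $\E|r'|\le1$ such that, for every law of $(b,q)$ and every $r$,
$$\E\big(\E[\vp(q)|b,q^r]-\E[\vp(q)|q^r]\big)^2\le4M^2\,\E\big[I(r\vee r')-I(r)\big].$$
\end{Pro}

\head{Proof.} Write $\vp=\sum\vp_s$ with $\|\vp_s\|_{(s)}<M_s$ and $\sum e^{\kappa s}M_s=M$. With probability $\pi_s=e^{-\kappa s}M_s/M$, return $\hat\vp_s/\pi_s$, and with the remaining probability return $0$. This gives an unbiased estimator $\hat\vp$ that is a function of $q^{r'}$, with $\E|r'|\le1$ and $\E\hat\vp^2\le M^2$.

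Let $P,P'$ be the conditional laws of $q^{r'}$ given $(b,q^r)$ and given $q^r$, respectively, for a fixed realization of the estimator. The squared Hellinger distance is bounded by the relative entropy $D$, so the Schwarz inequality gives
$$\Big|\int\hat\vp\,d(P-P')\Big|\le\Big(2\int\hat\vp^2\,d(P+P')\Big)^{1/2}D(P|P')^{1/2}.$$
Average over the estimator and use the Schwarz inequality again. The squared difference of the two conditional expectations is then at most $4M^2$ times the average of $D(P|P')$. By the chain rule, the expectation of $D(P|P')$ over $(b,q^r)$ is $I(r\vee r')-I(r)$.\qed

\head{Proof of Theorem 1.} Let a fair bit $b$ select which of the two systems is run. Divide each unit interval into steps of length $h$. In each step, visit all pairs $(j,\pm)$ in turn. At each visit, make first a {\em free} jump with probability $h/2$, and then a {\em driven} jump with probability $h(c_j^\pm-1/2)$. The rates are bounded and $\Lambda$ is finite, so the laws converge in total variation to those of the particle systems as $h\to0$. It is enough to prove the bound for the discrete chains.

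Call numbers $w_j(s)\ge0$ a {\em majorant} if $I(r)\le\sum_{r_j\ge0}w_j(r_j)$ for all $r$. Its {\em size} is $W=\sup_{j,s}e^{-2\kappa s}w_j(s)$. Since $I\le\log2$, there is initially a majorant of size $1$. We follow it through the three operations. A jump at $j$ does not affect $I(r)$ if $r_j=-\infty$.

{\em Multiplication by $k$.} The variable $kq_j\bmod k^s$ is a function of $q_j\bmod k^{\max(s-1,0)}$. So $w_j(s)$ may be replaced by $w_j(\max(s-1,0))$.

{\em Free jump at $j$.} It cannot increase $I(r)$. Moreover, $\xi\bmod1$ has density at least $1/2$. Hence, if $r_j=0$, then with probability $h/4$ the observed value at $j$ is replaced by an independent uniform variable. Conditioning on this independent event, we see that $w_j(0)$ may be multiplied by $1-h/4$.

{\em Driven jump at $j$.} Let $\chi$ be its indicator. The new $q^r$ is a function of the old one, of $\chi$ and of $\xi$. So $I(r)$ increases by at most the mutual information between $b$ and $\chi$ given $q^r$. Let $ha_b$ and $ha$ be the conditional probabilities of $\chi=1$ given $(b,q^r)$ and given $q^r$. For $\ep_1\le1/4$ we have $1/4\le a\le1$. Bounding relative entropy by the chi-square divergence, we find that the increase is $\le Ch\E(a_b-a)^2$. Let $\Delta$ bound the difference between the rates of the two systems. Proposition 2, applied to $c_j^\pm-1$ for the first system, shows that the new value of $I(r)$ is at most
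$$(1-C\ep_1^2h)\,I(r)+C\ep_1^2h\,\E I(r\vee r')+Ch\Delta^2.$$
Since $\E|r'|\le1$, it suffices to add $Ch(\ep_1^2W+\Delta^2)$ to each $w_j(s)$.

Let $W_n$ be the size at time $n$. For small $\ep_1$, the last rule keeps the size below $2W_n+C\Delta^2$ during the next interval. The first rule gains a factor $e^{-2\kappa}$ for $s\ge1$. The second gains $(1-h/4)^{2/h}\le e^{-1/2}$ for $s=0$. Therefore
$$W_{n+1}\le\big(\max(e^{-2\kappa},e^{-1/2})+C\ep_1^2\big)W_n+CK^2e^{-2\kappa n},$$
and $W_n\le C(1+K^2)e^{-2m_1n}$. Proposition 2 with the empty profile $r$ bounds the squared difference of expectations by $16\|\vp\|_*^2W_n$.\qed

\section{Coupled maps as particle systems.}

Fix $0<\delta<1$. Let $f\in C^{1+\delta}(\R)$ satisfy $\inf f'>1$ and $f(x+1)=f(x)+k$. Let the $g_{jl}$, $j,l\in\Z^d$, be $C^{1+\delta}$ functions on $(\R/\Z)^2$, with $j=l$ allowed, and put
$$\|g\|_p^p=\sup_j\sum_l\big(\|g_{jl}\|_{1+\delta}^p+\|g_{lj}\|_{1+\delta}^p\big).$$
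We work under one of two hypotheses.
\begin{enumerate}
\item[(H1)] $0<p<p_c$, $\|g\|_p\le\ep$, and $\|f(x)-kx\|_{1+\delta}\le\ep$.
\item[(H2)] $p=\delta/2$, $\|g\|_p\le\ep$, and $f$ is arbitrary.
\end{enumerate}
How small $\ep$ must be depends on $k,\delta,p$ in the first case and on $f,\delta$ in the second. Let ${\cal P}_K$ be the set of product probability measures whose one-site densities satisfy $\|\log\nu_j\|_\delta\le K$. H\"older norms of functions of several variables refer to the sup distance.

Until Section 5, we keep only the sites of a finite $\Lambda\subset\Z^d$ in (\ref{model}).

\begin{Pro}
Assume (H1) or (H2), with $\ep$ small. There is $m>0$ with the following property. Let $G,H$ depend on the sites in $B,D$ respectively, with $\|G\|_\delta,\|H\|_\delta\le1$, and put $O_n=(G\circ T^n)H$. For $\nu,\nu'\in{\cal P}_K$, $n\ge0$ and $t'\ge t\ge0$:
\begin{enumerate}
\item[(i)] $|\nu(O_n\circ T^t)-\nu'(O_n\circ T^{t'})|\le Ce^{n-mt}$;
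\item[(ii)] $|\nu(O_n\circ T^t)-\nu(G\circ T^{t+n})\,\nu(H\circ T^t)|\le Ce^{-mn}$;
\item[(iii)] if $\nu$ is Lebesgue measure and $t\ge1$, the marginal on $B$ of $T^{t+n}_*((H\circ T^t)\nu)$ has a density of $\delta$-H\"older norm $\le C$.
\end{enumerate}
Here $C$ may depend on $K,|B|,|D|$. Neither $C$ nor $m$ depends on $\Lambda$.
\end{Pro}

In both cases, write the lift of $T$ as
$$T_j(x)=f_0(x_j)+u_j(x),\qquad u_j(x)=\sum_lu_{jl}(x_j,x_l),\qquad\|u\|_p\le C\ep,$$
where $f_0(x)=kx$ under (H1) and $f_0=f$ under (H2). This lift is a proper local diffeomorphism of $\R^\Lambda$, hence a diffeomorphism, and $T(x+n)=T(x)+kn$ for $n\in\Z^\Lambda$. Put $\lambda_0=1/\inf f_0'$. The Neumann series for $DT^{-1}$ gives, componentwise,
\begin{equation}
|T^{-s}x-T^{-s}x'|\le\Gamma^s|x-x'|,\qquad\Gamma=\lambda_0+\Gamma',\label{Gamma}
\end{equation}
where $\Gamma'$ is a constant nonnegative matrix, and the row and column sums of $(\Gamma'_{jl})^p$ are $\le C\ep^p$.

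The rest of this section proves Proposition 3 under (H1). The row sums of $\Gamma$ are then at most $\lambda=3/4$.

\head{Step 1. Backward orbits.} For $\tau\in[0,1]$ let $T_\tau(x)=kx+\tau u(x)$. It also satisfies (\ref{Gamma}). For a parameter $v\in[-k,k]^\Lambda$ and $s\ge1$, put
$$y_s(q,v)=T^{-(s-1)}T_\tau^{-1}(q+v)=k^{-s}(q+v)+\eta_s(q,v).$$
The function $\eta_s$ is bounded and $k^s$-periodic in $q$. It satisfies $k\eta_s=\eta_{s-1}-u(y_s)$, with $\eta_0=0$ and with $\tau u$ in place of $u$ for $s=1$. Let $\beta=1/p-1/2$, and let $a_s=\max_j[\eta_{s,j}]_\beta<\infty$, computed at depth $s$. Proposition 1(a), and (c) with $\gamma=1$, give
$$a_s^p\le k^{-p}a_{s-1}^p+C\ep^p(1+a_s^p).$$
By induction, $a_s\le1$ for small $\ep$.

Let $\psi$ be a periodic function of a bounded number of coordinates, with $\|\psi\|_\delta\le1$. By (\ref{pc}) and Proposition 1(c), $[\psi(y_s)]_{\delta\beta}\le C$. The difference $\psi(y_s(q,v))-\psi(y_s(q,0))$ is bounded by $C\lambda^{\delta s}$. Fix $\beta'\in(1/2,\delta\beta)$. At cost $Q$, the difference can be estimated with error
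$$C\min(\lambda^{\delta s},Q^{-\delta\beta})\le C\zeta^sQ^{-\beta'},\qquad\zeta=\lambda^{\delta-\beta'/\beta}<1.$$
By Proposition 1(b), we conclude that
\begin{equation}
\|\psi(y_s)\|_{(s)}\le C,\qquad\|\psi(y_s(q,v))-\psi(y_s(q,0))\|_{(s)}\le C\zeta^s.\label{psi}
\end{equation}
We fix $\kappa\in(0,1]$ so that $\zeta\le e^{-3\kappa}$.

\head{Step 2. Distortion.} For $\nu\in{\cal P}_K$ let $\Theta_j(x)=\int_0^{x_j}\nu_j$. Then $\Theta$ maps $\nu$ to Lebesgue measure. For $t\ge1$ define
$$\Psi=\Psi_{t,\tau}=\Theta\circ T^{-(t-1)}\circ T_\tau^{-1},\qquad R(q,v)=D\Psi(q)^{-1}D\Psi(q+v).$$
We shall show that $R$ stays near $1$. This is the mechanism behind non-stationary linearization (see \cite{GK}), and it is where we need $f$ to be nearly linear.

For a matrix $A$ of functions, let $|A|_*$ be $\sqrt2$ times the largest row or column sum of the $\|A_{jl}\|_*$, and define $|A|_{(s)}$ in the same way. These norms are submultiplicative by Proposition 1(d). Write
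$$DT(y_s)=k(1+Y_s(v)),\qquad P_s=(1+Y_s)^{-1}\cdots(1+Y_1)^{-1},$$
with $T_\tau$ in place of $T$ for $s=1$, and $P_0=1$. Let ${\cal N}(v)={\rm diag}\,\nu_j(y_{t,j})$. Then $D\Psi(q+v)=k^{-t}{\cal N}(v)P_t(v)$, and telescoping gives
\begin{align}
R-1={}&\sum_{s=1}^tP_{s-1}(0)^{-1}\big(Y_s(0)-Y_s(v)\big)P_s(v)\nonumber\\
&+P_t(0)^{-1}{\cal N}(0)^{-1}\big({\cal N}(v)-{\cal N}(0)\big)P_t(v).\label{tele}
\end{align}
Applying (\ref{psi}) to the derivatives of the $u_{jl}$, we get $|Y_s|_{(s)}\le C\ep$ and $|Y_s(v)-Y_s(0)|_{(s)}\le C\ep\zeta^s$. So the $s$-th term of (\ref{tele}) has norm at most $C\ep\zeta^s(1+C\ep)^{2s}\le C\ep e^{-2\kappa s}$ at depth $s$. This term does not depend on $\nu$ or $t$. Similarly, the last term has norm at most $C_Ke^{-2\kappa t}$ at depth $t$.

Hence there is $t_0=t_0(K,\ep)$, equal to $1$ for Lebesgue measure, such that for $t'\ge t\ge t_0$
\begin{equation}
|R-1|_*\le C\ep,\qquad|R-R'|_*\le C_Ke^{-\kappa t},\label{R}
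\end{equation}
where $R'$ corresponds to $(\nu',t')$ and the same $\tau$. Since $\lambda^\delta\le\zeta$, estimating (\ref{tele}) pointwise also gives
\begin{equation}
\|R(q,v)-1\|_{\ell^\infty\to\ell^\infty}\le C\ep|v|_\infty^\delta.\label{Rhol}
\end{equation}
From now on $t\ge t_0$.

\head{Step 3. Smoothing.} Let the $w_j$ be independent, with an even $C^\infty$ density $\omega$ supported in $[-1,1]$, and let $\langle\cdot\rangle$ be the average over $w$. Put
$$\ell=k-(k-1)\tau,\qquad\bar\Psi_{t,\tau}(q)=\langle\Psi_{t,\tau}(q+\ell w)\rangle.$$
The width $\ell$ is chosen so that
\begin{equation}
\bar\Psi_{t+1,0}(kq)=\bar\Psi_{t,1}(q).\label{match}
\end{equation}
Let $\langle\cdot\rangle_j$ be the integral in which $\omega(w_j)$ is replaced by $-\omega'(w_j)/\ell$. Then $\langle1\rangle_j=0$ and $\langle w\rangle_j={\bf e}_j/\ell$, where ${\bf e}_j$ is the unit vector. We evaluate $R$ and $y_1$ at $v=\ell w$, write $\dot\ell=1-k$, and set
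$$\bar R=\langle R\rangle,\qquad R_j=\langle R-1\rangle_j,\qquad z=\dot\ell w-u(y_1).$$
We have $\partial_\tau\Psi(x)=-D\Psi(x)\,u(T_\tau^{-1}x)$. Letting $\partial_j$ act on the convolution kernel, we obtain
\begin{align*}
D\bar\Psi&=D\Psi(q)\bar R,&\partial_jD\bar\Psi&=D\Psi(q)R_j,\\
\partial_\tau\bar\Psi&=D\Psi(q)\langle Rz\rangle,&\partial_j\partial_\tau\bar\Psi&=D\Psi(q)\big(\langle Rz\rangle_j-(\dot\ell/\ell)\bar R{\bf e}_j\big).
\end{align*}

By (\ref{R}), $\det D\bar\Psi>0$. Also $\bar\Psi(q+k^tn)=\bar\Psi(q)+n$ for $n\in\Z^\Lambda$. So $\bar\Psi$ is a diffeomorphism, and $\rho_{t,\tau}=\det D\bar\Psi_{t,\tau}$ is a smooth probability density on $(\R/k^t\Z)^\Lambda$. It is the density of the image of Lebesgue measure under $\bar\Psi^{-1}$. Therefore
\begin{equation}
\partial_\tau\rho=-\sum_j\partial_j(\rho V_j),\qquad V=-D\bar\Psi^{-1}\partial_\tau\bar\Psi=-\bar R^{-1}\langle Rz\rangle.\label{cont}
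\end{equation}
Furthermore,
\begin{align}
\partial_jV&=-\bar R^{-1}\big(R_jV+\langle Rz\rangle_j-(\dot\ell/\ell)\bar R{\bf e}_j\big),\label{dV}\\
\partial_j\log\rho&={\rm tr}(\bar R^{-1}R_j)=\sum_{i,l}(\bar R^{-1})_{il}\,(R_i)_{lj}.\label{dlog}
\end{align}
In the last equality we used $(R_j)_{li}=(R_i)_{lj}$, which is the symmetry of the second derivatives of $\bar\Psi$.

The expressions for $V$ and $\partial_jV$ vanish if $R=1$ and $u=0$. In (\ref{dlog}), $\|(R_i)_{lj}\|_*\le C\|(R-1)_{lj}\|_*$ uniformly in $i$, so the sums over $i$ and then $l$ are column sums. Thus (\ref{R}) and Proposition 1(d) give
\begin{equation}
\|V_j\|_*+\|\partial_jV_j\|_*+\|\partial_j\log\rho\|_*\le C\ep.\label{small}
\end{equation}
These three functions depend on $(\nu,t)$ only through $R$. The same estimates show that they change by at most $C_Ke^{-\kappa t}$ when $R$ is replaced by $R'$.

\head{Step 4. The particle system.} During the time interval $[t-1,t]$, parametrized by $\tau$, we use the rates
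$$c_j^+=(1+V_j)(1+\partial_j\log\rho)+\partial_jV_j,\qquad c_j^-=1-\partial_j\log\rho.$$
By (\ref{small}), Theorem 1 applies to them for small $\ep$. For smooth periodic $\vp$,
$$\int_0^\infty e^{-\xi}(\vp\pm\partial_j\vp)(q\mp\xi{\bf e}_j)\,d\xi=\vp(q).$$
Now $\rho c_j^+=\vp+\partial_j\vp$ with $\vp=\rho(1+V_j)$, and $\rho c_j^-=\rho-\partial_j\rho$. Hence
\begin{multline*}
\sum_\pm\Big(\int_0^\infty e^{-\xi}(\rho c_j^\pm)(q\mp\xi{\bf e}_j)\,d\xi-(\rho c_j^\pm)(q)\Big)\\
=-\partial_j\big(\rho(1+V_j)\big)+\partial_j\rho=-\partial_j(\rho V_j).
\end{multline*}
So (\ref{cont}) says that $\rho$ solves the forward equation of the jump process on the torus. That equation has a bounded generator, so its solution is unique. By (\ref{match}), multiplication by $k$ maps $\rho_{t,1}$ to $\rho_{t+1,0}$. If we start at time $t_0$ with the density $\rho_{t_0,1}$, it follows that $q(t)\bmod k^t$ has the density $\rho_{t,1}$ for every $t\ge t_0$.

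To return to the original variables, take $\tau=1$ and put $\Phi_t=\Psi^{-1}\circ\bar\Psi$. Then
\begin{equation}
T^{-t}\Phi_t(q(t))\bmod1\ \mbox{ has law }\nu,\qquad|\Phi_t(q)-q|_\infty\le1.\label{rep}
\end{equation}
The first claim holds because $T^{-t}\circ\Phi_t=\Theta^{-1}\circ\bar\Psi$. For the second, the map $v\mapsto D\Psi(q)^{-1}(\Psi(q+v)-\Psi(q))$ has derivative $R=1+O(\ep)$ on the unit ball of $\ell^\infty$. Its average over $v=w$ is therefore $O(\ep)$. By the contraction principle it takes this average value at some $v$ in the ball, and then $\Phi_t(q)=q+v$.

\head{Step 5. Proof of (i) and (ii).} Let $t,n$ now be as in Proposition 3. Put $G_s=G\circ T^{-s}$ and $H_s=H\circ T^{-s}$. By (\ref{psi}), $\|G_s\|_*+\|H_s\|_*\le Ce^{\kappa s}$. Let $a\ge0$ be an integer with $N=t+n+a\ge t_0$. By (\ref{rep}) and (\ref{Gamma}), the pair $(G\circ T^{t+n},H\circ T^t)$ under $\nu$ can be coupled with $(G_a,H_{n+a})(q(N))$ so that they differ by at most $\lambda^{\delta a}$.

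For (i), we may assume $t\ge2t_0$. Consider the systems for $\nu$ and $\nu'$, ending at the times $N$ and $t'+n+a$. Apply Theorem 1 to their last $\lfloor t/2\rfloor$ intervals. The hypothesis on the difference of the rates holds by the end of Step 3. We obtain the bound
$$C\lambda^{\delta a}+Ce^{\kappa(n+2a)}e^{-m_1t/2},$$
and we choose $a=\lfloor m_1t/8\rfloor$.

For (ii), we may assume $n\ge2t_0$. Let $s_0=t+\lfloor n/2\rfloor$ and $Z_s=T^{t-s}q(s)$ for $s\ge s_0$. Each component of $q(s+1)-Tq(s)$ has bounded first moment. So (\ref{Gamma}) gives $\E|Z_{s+1,j}-Z_{s,j}|\le C\lambda^{s-t}$. Hence $H_{n+a}(q(N))=H(Z_N)$ differs in $L^1$ by at most $C\lambda^{\delta n/2}$ from $H(Z_{s_0})$, which is a function of $q(s_0)$. By Theorem 1 with equal rates, $\E[G_a(q(N))|q(s_0)]$ is within $Ce^{\kappa a-m_1n/2}$ of its mean. Choosing $a=\lfloor m_1n/4\rfloor$ proves (ii).

\head{Step 6. Proof of (iii).} Let $\Phi=\Phi_{t+n}$ and $X=\Phi(q)$. On $\ell^\infty$ we have $D\Phi(q)=R(q,X-q)^{-1}\bar R=1+O(\ep)$. If $q'$ is close to $q$ and differs from it only in $B$, then, with $X'=\Phi(q')$,
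$$D\Phi(q')=R(X,X'-X)^{-1}\,D\Phi(q)\,\big[D\bar\Psi(q)^{-1}D\bar\Psi(q')\big].$$
The bracket is $1+O(|q-q'|)$, because $D\bar\Psi^{-1}\partial_jD\bar\Psi=\bar R^{-1}R_j$ is bounded. Together with (\ref{Rhol}), this shows that $D\Phi$ is uniformly $\delta$-H\"older in $q_B$.

Condition on $q$ outside $B$. By (\ref{small}), the logarithm of the density of $q_B$ is Lipschitz. The map $q_B\mapsto X_B$ is a diffeomorphism with H\"older derivative close to $1$. So the logarithm of the density of $X_B$ is uniformly H\"older on unit balls, and so is $H(T^{-n}X)$ as a function of $X_B$. Summing over integer translates of $X_B$ and averaging over the conditioning proves (iii).\qed

\section{Arbitrary expanding maps.}

We now prove Proposition 3 under (H2). We use the spin representation of \cite{BK1,BK} and Dobrushin's contraction argument \cite{Do}, applied to whole time lines. For spin systems, the extension of high-temperature results to power-law interactions was already noted in \cite{BK1}.

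Let $N=t+n$, let $x$ have law $\nu$, and expand $X=T^Nx\bmod k^N$ as
$$X=\sigma_0+\sum_{r=1}^Nk^{r-1}\sigma_r,\qquad\sigma_{j,0}\in[0,1),\quad\sigma_{j,r}\in\{0,\dots,k-1\}.$$
Then $y_s=T^{-s}X\bmod1$ depends only on $\sigma_0,\dots,\sigma_s$. The spins have the density $e^{-{\cal H}_N}\prod_j\nu_j(y_{N,j})$, where
$${\cal H}_L=\sum_{s=1}^L\log\det DT(y_s).$$
Let $\gamma(i,s;j,r)$ be the largest change of $y_{s,i}$ caused by changing $\sigma_{j,r}$. It vanishes for $r>s$. By (\ref{Gamma}), it is at most $k(\Gamma^{s-r+1})_{ij}$ for $1\le r\le s$, and at most $(\Gamma^s)_{ij}$ for $r=0$. So there is $\theta<1$, independent of small $\ep$, such that the sum of $\gamma^p$ over $i$, or over $j$, is $\le C\theta^{s-r}$. If the term $i=j$ is omitted, the sum is $\le C\ep^p\theta^{s-r}$.

Expanding the trace of the logarithm, we write
$$\log\det DT(y)=\sum_i\log f'(y_i)+\sum_a\psi_a(y_{Z_a}),\qquad\sup_i\sum_{Z_a\ni i}|Z_a|\,\|\psi_a\|_\delta\le C\ep.$$
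Indeed, a term of order $b$ is a product of $b$ factors $\partial u_{jl}/f'(y_j)$ along a closed path. It involves at most $2b$ sites, and the terms involving a given site have total norm $\le2b(C\ep)^b$. In particular, the oscillation in the variable $\sigma_{j,r}$ satisfies
\begin{equation}
\osc_{j,r}\log\det DT(y_s)\le C\theta^{s-r}.\label{osc}
\end{equation}

A mixed second difference in two variables is at most twice the geometric mean of the two oscillations. Since $p=\delta/2$, the mixed difference of $\psi_a(y_s)$ in $\sigma_{j,r},\sigma_{l,r'}$ is at most
$$2\|\psi_a\|_\delta\sum_{i,i'\in Z_a}\gamma(i,s;j,r)^p\,\gamma(i',s;l,r')^p,$$
and likewise for the one-site terms. For the latter, one of the two factors is off-diagonal when $l\ne j$. Summing over the terms and over $s$, we find that the mixed differences ${\cal D}$ of ${\cal H}_L$ obey
\begin{equation}
{\cal D}(j,r;j,r')\le C\theta^{|r-r'|},\qquad\sum_{l\ne j}{\cal D}(j,r;l,r')\le C\ep^p\theta^{|r-r'|}.\label{mixed}
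\end{equation}

Consider a single line of spins whose Hamiltonian satisfies a bound like the first one in (\ref{mixed}). Then, for some $\theta_1<1$,
\begin{equation}
|{\rm Cov}(\vp,\psi)|\le C\sum_{r,r'}\theta_1^{|r-r'|}\,\osc_r\vp\;\osc_{r'}\psi.\label{cov}
\end{equation}
Here is the usual coupling proof (cf.\ \cite{BFG}). If two initial segments agree in their last $a$ places, the conditional laws of the next spin have a ratio between $e^{-C\theta^a}$ and $e^{C\theta^a}$. Couple the subsequent spins optimally, one at a time. Given the past, the gap from one disagreement to the next is infinite with probability $\ge c>0$, and equals $a$ with probability $\le C\theta^a$. So the position of the last disagreement has an exponential tail. Thus the martingale increment of $\vp$ at $r$ is bounded by $C\sum_{r'\ge r}\theta_1^{r'-r}\osc_{r'}\vp$, and (\ref{cov}) follows by orthogonality of the increments.

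Let $\pi^W$ be the probability measure proportional to $e^{-{\cal H}_L-W}$ on the spins with $r\le L$. Fix $C_1$ and assume $\osc_{j,r}W\le C_1\theta^{L-r}$. For a small $m>0$ put $|\vp|_j=\sum_re^{mr}\osc_{j,r}\vp$ and $|\vp|=\sum_j|\vp|_j$. We claim that
\begin{equation}
|\pi^W(\vp)-\pi^0(\vp)|\le Ce^{-mL}|\vp|.\label{dob}
\end{equation}
Let $\Pi_j^W$ be the conditional expectation under $\pi^W$ given all lines but the $j$-th. The mixed differences of $W$ are $\le2C_1\theta^{|r-r'|}$. So (\ref{cov}) applies along the linear interpolation between two Hamiltonians of this line that differ by a change of one outside spin, or by $W$. The derivative of an expectation along the interpolation is a covariance. With (\ref{mixed}), this gives
$$|\Pi_j^0\vp|\le|\vp|-(1-C\ep^p)|\vp|_j,\qquad\sup|\Pi_j^W\vp-\Pi_j^0\vp|\le Ce^{-mL}|\vp|_j.$$
Hence $|\pi^W(\vp)-\pi^W(\Pi_j^0\vp)|\le Ce^{-mL}(|\vp|-|\Pi_j^0\vp|)$. Iterate, choosing each time the $j$ for which $|\vp|_j$ is largest. The iterates converge to the constant $\pi^0(\vp)$, and the bounds telescope to (\ref{dob}).

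For (i), take $L=n+\lfloor t/2\rfloor$ and $\vp=G(y_0)H(y_n)$, so that $|\vp|\le Ce^{mn}$. Condition on the spins with $r>L$. By (\ref{osc}), the others have a law $\pi^W$ with $\osc_{j,r}W\le C\theta^{L-r}+CK\theta^{N-r}$. For $t\ge t_0(K)$, this is $\le C_1\theta^{L-r}$ with $C_1$ independent of $K$. The same holds for $(\nu',t')$. Both expectations are therefore within $Ce^{-mt/2}$ of $\pi^0(\vp)$.

For (ii), replace $H$ by $H+2$ and take $L=\lfloor n/2\rfloor$, $\vp=G(y_0)$. Compare in the same way the law of the spins with that law reweighted by $H(y_n)$. The reweighting adds $C\theta^{n-r}$ to $\osc_{j,r}W$, which is harmless for large $n$.

Finally, the estimate leading to (\ref{osc}) shows that ${\cal H}_N$ and $H(y_n)$ are uniformly $\delta$-H\"older in $X_B$. This gives (iii) as in Step 6.\qed

\section{Coupled map lattices.}

On ${\cal M}=(\R/\Z)^{\Z^d}$, formula (\ref{model}) defines a map $T$ that is continuous in the product topology. Following \cite{BK}, we call an invariant probability measure an {\em SRB measure} if all its finite-dimensional marginals are absolutely continuous.

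Let $\varrho$ be any pseudometric on $\Z^d$ such that $\sup_j\sum_l\|g_{jl}\|_{1+\delta}\,e^{\varrho(j,l)}\le1$. The choice $\varrho=0$ is always allowed. We can now state the main result.

\begin{Th}
Assume (H1) or (H2), with $\ep$ small enough. Then $T$ has an SRB measure $\mu$ with $\delta$-H\"older marginal densities. It is translation invariant if the couplings are. There is $m>0$ such that the following holds for functions $G,H$ depending on finite sets $B,D$.
\begin{enumerate}
\item[(a)] For every $K$ and every $\nu\in{\cal P}_K$,
$$|\nu(G\circ T^n)-\mu(G)|\le C\|G\|_\delta\,e^{-mn}.$$
Moreover, for $\nu$-almost every $x$, the time average of every continuous function along the orbit of $x$ converges to its $\mu$-integral.
\item[(b)] For bounded measurable $G$ and $\delta$-H\"older $H$,
$$|\mu((G\circ T^n)H)-\mu(G)\mu(H)|\le C\|G\|_\infty\|H\|_\delta\,e^{-m(n+\varrho(B,D))}.$$
\end{enumerate}
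The constants $C$ may depend on $K,|B|,|D|$.
\end{Th}

\head{Remark 2.} For exponentially decaying couplings, use (H2) and $\varrho(j,l)=c|j-l|$. This gives Theorem 2 of \cite{BK}. If instead $\|g_{jl}\|_{1+\delta}\le\ep(1+|j-l|)^{-\alpha}$, then $\|g\|_p\le C\ep$ whenever $\alpha p>d$. So (H1) covers $\alpha>\alpha_c$ and (H2) covers $\alpha>2d/\delta$. For $\delta=1/2$ these exponents are $3d/2$ and $4d$. Taking $\varrho=c\log(1+|j-l|)$ with $c<\alpha-d$ gives power-law decay of correlations in space.

\head{Proof.} For fixed $t$, each coordinate of the finite-volume map $T^t$ converges uniformly as $\Lambda\uparrow\Z^d$. So Proposition 3 holds on the infinite lattice; for (iii) we use the Arzel\`a--Ascoli theorem.

By (i) with $n=0$ and $H=1$, the measures $T^t_*\nu$ converge, at the rate stated in (a), to a limit $\mu$ that does not depend on $\nu$. It is $T$-invariant, and it inherits translation invariance from Lebesgue measure when $T$ commutes with translations. By (iii), the marginal of $T^n_*(H\mu)$ on $B$ has a density $h_n$ with $\|h_n\|_\delta\le C\|H\|_\delta$. The case $H=1$ shows that $\mu$ is an SRB measure.

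By (ii), the $\nu$-variance of $\sum_{s<n}G\circ T^s$ is $O(n)$ for H\"older $G$. Chebyshev's inequality and the Borel--Cantelli lemma along the squares give almost sure convergence of the time averages. A countable dense set of such $G$ completes the proof of (a).

For (b), suppose first that $\|G\|_\delta,\|H\|_\delta\le1$. Put $r=\varrho(B,D)$ and let ${\cal C}$ be the left side of (b). By (ii), ${\cal C}\le Ce^{-mn}$. Next, the assumption on $\varrho$ and the triangle inequality give
$$\sum_l\sup|\partial_l(T^s)_j|\,e^{\varrho(j,l)}\le e^{Cs}.$$
So, for $r>0$ and $s\le t+n$, the function $G\circ T^s$ is within $Ce^{C(t+n)-\delta r/2}$ of a function of the sites at $\varrho$-distance less than $r/2$ from $B$. The same holds for $H$ and $D$. The two approximations are independent under Lebesgue measure. By (i),
$${\cal C}\le Ce^{n-mt}+Ce^{C(t+n)-\delta r/2}.$$
Take $t=\lfloor cr\rfloor$ with $c$ small. This bound is exponentially small in $r$ if $n\le c'r$, for small $c'$. For $n>c'r$ we use ${\cal C}\le Ce^{-mn}$. In both cases ${\cal C}\le Ce^{-m'(n+r)}$.

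Now let $|G|\le1$ be measurable, and convolve it with a smooth kernel of width $\eta$. The result has H\"older norm $\le C/\eta$. Since $h_n$ and the marginal density of $\mu$ are H\"older, ${\cal C}$ changes by at most $C\eta^\delta$. The choice $\eta=e^{-m'(n+r)/2}$ proves (b), with a smaller $m$.\qed

\section{A phase transition at weak coupling.}

Even for short-range couplings there may be many invariant measures with absolutely continuous marginals \cite{JJ}. We therefore ask for two SRB measures that are both reached from H\"older product measures, which is what Theorem 2(a) excludes.

\begin{Th}
Let $d\ge1$, $f(x)=kx$ and $0<\alpha<\alpha_c$. For every $\ep>0$ there are trigonometric polynomials $g_{jl}$ with
$$\|g_{jl}\|_{1+\delta}\le\ep(1+|j-l|)^{-\alpha},$$
and measures $\nu^\pm\in{\cal P}_1$, such that any limit points $\mu^\pm$ of $\frac1N\sum_{t<N}T^t_*\nu^\pm$ are SRB measures and $\mu^+\ne\mu^-$.
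\end{Th}

\head{Remark 3.} If $p>p_c$, choose $d/p<\alpha<\alpha_c$. Then $\|g\|_p\le C\ep$, so $p_c$ cannot be replaced by a larger number in (H1). In the example, a sign is passed down from infinity through larger and larger blocks, in the spirit of the Bramson--Kalikow chain \cite{BrK}.

\head{Proof.} We may assume $\ep\le1$. Choose $\eta>0$ so that $\alpha'=d(1+\delta+\eta)/(2\delta+\eta)>\alpha$. For $n\ge n_0$, with $n_0$ large, put
$$L_n=k^{(2\delta+\eta)n/d},\qquad\Lambda_n=\{j:L_n\le|j|<L_{n+1}\},\qquad\theta_n=c\,\ep\,k^{-\delta n},$$
and let $S_t=\sum_{r=1}^tk^r$. In the variables $z=kx\bmod1$, define
$$\phi_n(z)=z-\frac{\theta_n}{2\pi k^n}\sin(2\pi k^nz),\qquad M_n=\frac1{|\Lambda_n|}\sum_{l\in\Lambda_n}\sin2\pi z_l.$$
For $j\in\Lambda_n$ set
$$T_j(x)=\phi_n(z_j)+\frac{M_{n+1}}{2\theta_{n+1}S_n},$$
and leave the finitely many other sites uncoupled. The diagonal couplings have norm $\le\ep$ if $c$ is small. The others join sites at distance $\le CL_n$, and have norm at most
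$$\frac C{\theta_{n+1}S_n|\Lambda_{n+1}|}\le C\ep^{-1}k^{-(1+\delta+\eta)n}=C\ep^{-1}L_n^{-\alpha'}.$$
This gives the required bound for large $n_0$.

Let $\vartheta_s=\frac\pi2(1-S_s/S_n)$. Under $\nu^\pm$, give $x_j$, $j\in\Lambda_n$, the density $h_0(kx_j)$, where
$$h_0(z)=1+\theta_n\sum_{s=0}^{n-1}\cos(2\pi k^sz\mp\vartheta_s).$$
The uncoupled sites are uniform. Then $\nu^\pm\in{\cal P}_1$ for small $c$.

\head{The response of one block.} Condition on the initial values in all the $\Lambda_{n'}$ with $n'>n$. The field $U(t)=M_{n+1}(t)/2\theta_{n+1}S_n$ is then deterministic. The variables $z_j(t)$, $j\in\Lambda_n$, are independent, with a common density $h_t$. It satisfies
$$h_{t+1}={\cal L}_t(h_t+\Delta_t),\qquad\Delta_t=(\phi_n)_*h_t-h_t,$$
where ${\cal L}_t$ is the Perron-Frobenius operator of $z\mapsto k(z+U(t))$. Thus
\begin{equation}
h_t={\cal L}_{t-1}\cdots{\cal L}_0h_0+\sum_{s=1}^t{\cal L}_{t-1}\cdots{\cal L}_{t-s}\Delta_{t-s}.\label{duh}
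\end{equation}
Each ${\cal L}_t$ is a contraction in the sup norm, and it reduces the sup norm of the derivative by a factor $k$. So, if $\psi$ has mean zero,
\begin{equation}
\|{\cal L}_{t-1}\cdots{\cal L}_{t-s}\psi\|_\infty\le\min(\|\psi\|_\infty,k^{-s}\|\psi'\|_\infty).\label{min}
\end{equation}

Write $\theta=\theta_n$. We claim that $\|h_t-1\|_\infty\le Cn\theta\le1$ and $\|h_t'\|_\infty\le20\theta k^n$ for all $t$. This holds for $t=0$. Suppose that $h_t\le2$ and $|h_t'|\le20\theta k^n$ up to some time. The formula $(\phi_n)_*h=(h/\phi_n')\circ\phi_n^{-1}$ gives
$$\|((\phi_n)_*h_t)'\|_\infty\le40\theta k^n,\qquad\|\Delta_t\|_\infty\le C\theta,\qquad\|\Delta_t'\|_\infty\le C\theta k^n.$$
Since $k\ge2$, the bound on the derivative holds at the next time. The other bound follows from (\ref{duh}) and (\ref{min}). This proves the claim.

As $\phi_n$ moves points by at most $\theta k^{-n}$, the same formula now yields
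$$\Delta_t(z)=\theta\cos(2\pi k^nz)+O(n\theta^2).$$
The remainder has mean zero and derivative $O(\theta k^n)$. By (\ref{min}), its total contribution to (\ref{duh}) is $O(n\theta^2(n+|\log\theta|))$. This is $o(\theta)$ as $n\to\infty$, uniformly in $t$ and $U$. The remaining terms are computed from
$$\int e^{2\pi iz}{\cal L}_{t-1}\cdots{\cal L}_{t-s}\psi\,dz=\exp\Big(2\pi i\sum_{r=1}^sk^rU(t-r)\Big)\int e^{2\pi ik^sz}\psi\,dz.$$
For $t<n$ only $h_0$ contributes, and for $t\ge n$ only the term $s=n$ does. With $\bar t=\min(t,n)$, we get
\begin{equation}
\int\sin(2\pi z)\,h_t\,dz=\frac\theta2\sin\Big(\pm\vartheta_{\bar t}+2\pi\sum_{r=1}^{\bar t}k^rU(t-r)\Big)+o(\theta).\label{resp}
\end{equation}

\head{Propagation of the sign.} Call $(n,t)$ {\em good} if $\pm M_n(t)\in[\theta_n/4,3\theta_n/4]$. Suppose that $(n+1,t-r)$ is good for $1\le r\le\bar t$. Then $\pm2\pi\sum_rk^rU(t-r)$ lies between $1/2$ and $3/2$ times $\pi/2-\vartheta_{\bar t}$. So the angle in (\ref{resp}) belongs to $\pm[\pi/4,3\pi/4]$. The conditional mean of $\pm M_n(t)$ is therefore in $[0.3\,\theta_n,0.6\,\theta_n]$. By Hoeffding's inequality, the conditional probability that $(n,t)$ is not good is at most
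$$2\exp(-c|\Lambda_n|\theta_n^2)\le2\exp(-c\ep^2k^{\eta n}).$$

If $(n_0,t)$ is not good, trace the failure backwards in time. We reach a pair $(n,t')$ which is not good although all its predecessors $(n+1,t'-r)$ are, and $t-n^2<t'\le t$. Hence, for every $t$,
$$\nu^\pm\big((n_0,t)\mbox{ is not good}\big)\le\sum_{n\ge n_0}2n^2\exp(-c\ep^2k^{\eta n})\le\tfrac14,$$
once $n_0$ is large. The sets $\{\pm M_{n_0}\ge\theta_{n_0}/4\}$ are closed and disjoint, and $\mu^\pm$ gives the corresponding one mass at least $3/4$. So $\mu^+\ne\mu^-$.

Both measures are invariant, since $T$ is continuous. Given the initial values in the outer blocks, the $x_j(t)$ of one block are independent, with densities $\le3$. Conditioning from the outside inwards, we see that the marginal of $T^t_*\nu^\pm$ on any finite $B$ has density $\le3^{|B|}$. This bound passes to $\mu^\pm$.\qed

\head{Remark 4.} Three questions are left open. We have not treated the endpoint $\alpha=\alpha_c$. The couplings of Theorem 3 are not translation invariant, so optimality is proved in the class of Theorem 2, which does not assume translation invariance. Finally, for $f$ far from linear we do not cover $\alpha_c<\alpha\le2d/\delta$. Different sites may then expand at very different rates, the series (\ref{tele}) need not converge, and the particle system of Section 3 is no longer available.

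\begin{thebibliography}{99}
\bibitem{BaK} J.-B. Bardet, G. Keller, Phase transitions in a piecewise expanding coupled map lattice with linear nearest neighbour coupling, Nonlinearity 19 (2006), 2193--2210.
\bibitem{BKZ} J.-B. Bardet, G. Keller, R. Zweim\"uller, Stochastically stable globally coupled maps with bistable thermodynamic limit, Commun. Math. Phys. 292 (2009), 237--270.
\bibitem{BrK} M. Bramson, S. Kalikow, Nonuniqueness in $g$-functions, Israel J. Math. 84 (1993), 153--160.
\bibitem{BFG} X. Bressaud, R. Fern\'andez, A. Galves, Decay of correlations for non H\"olderian dynamics. A coupling approach, Electron. J. Probab. 4 (1999), no. 3.
\bibitem{BK1} J. Bricmont, A. Kupiainen, High temperature expansions and dynamical systems, Commun. Math. Phys. 178 (1996), 703--732.
\bibitem{BK} J. Bricmont, A. Kupiainen, Infinite dimensional SRB measures, Physica D 103 (1997), 18--33; arXiv:chao-dyn/9509022.
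\bibitem{BS} L. A. Bunimovich, Ya. G. Sinai, Spacetime chaos in coupled map lattices, Nonlinearity 1 (1988), 491--516.
\bibitem{Do} R. L. Dobrushin, Prescribing a system of random variables by conditional distributions, Theory Probab. Appl. 15 (1970), 458--486.
\bibitem{ES} W. Evans, L. Schulman, Signal propagation and noisy circuits, IEEE Trans. Inform. Theory 45 (1999), 2367--2373.
\bibitem{GM} G. Gielis, R. S. MacKay, Coupled map lattices with phase transition, Nonlinearity 13 (2000), 867--888.
\bibitem{GH} C. Gupta, N. Haydn, Statistical properties of coupled expanding maps on a lattice with general infinite range couplings and H\"older densities, arXiv:1203.3992.
\bibitem{GK} M. Guysinsky, A. Katok, Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations, Math. Res. Lett. 5 (1998), 149--163.
\bibitem{JJ} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, On the definition of SRB-measures for coupled map lattices, Commun. Math. Phys. 220 (2001), 1--12.
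\bibitem{JL} M. Jiang, R. de la Llave, Smooth dependence of thermodynamic limits of SRB-measures, Commun. Math. Phys. 211 (2000), 303--333.
\bibitem{KL} G. Keller, C. Liverani, Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension, Commun. Math. Phys. 262 (2006), 33--50.
\bibitem{LYZ} D. Lacker, L. C. Yeung, F. Zhou, Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation, arXiv:2409.08882.
\bibitem{Pi} G. Pisier, Remarques sur un r\'esultat non publi\'e de B. Maurey, S\'eminaire d'Analyse Fonctionnelle 1980--1981, expos\'e 5.
\bibitem{PW} Y. Polyanskiy, Y. Wu, Strong data-processing inequalities for channels and Bayesian networks, arXiv:1508.06025.
\bibitem{RG} C.-H. Rhee, P. W. Glynn, Unbiased estimation with square root convergence for SDE models, Oper. Res. 63 (2015), 1026--1043.
\bibitem{Ru} H. H. Rugh, Coupled maps and analytic function spaces, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 489--535.
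\end{thebibliography}

\end{document}
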